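\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{bm}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Bs}{B_\gamma^{\ast}}
\newcommand{\Ks}{K^{\ast}}
\newcommand{\Kf}{K^{\mathrm{fix}}}
\newcommand{\bc}{\bm c}
\newcommand{\be}{\bm e}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\by}{\bm y}
\newcommand{\bth}{\bm\theta}
\newcommand{\bY}{\bm Y}
\newcommand{\bZ}{\bm Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\T}{\mathsf T}
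\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Without O-Minimality: An Elementary Proof of the Optimal High-SNR Error-Probability Expansion for AWGN Spherical Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \((M,n)\) spherical code for the additive white Gaussian noise (AWGN) channel may be redesigned at each signal-to-noise ratio (SNR). Zlatanov proved that the least error probability obtainable in this way is \(\Bs(\Ks_{M,n}+o(1))\), where \(\Bs\) is an explicit Gaussian-tail factor and \(\Ks_{M,n}\) is the limit of the minimum Gaussian soft-packing energy. The existence of that limit was derived from Wilkie's theorem on the o-minimality of the real exponential field. We prove the full result, including its remainder estimates, by calculus, elementary probability, and linear algebra. If the minimum energy oscillated, a small perturbation of one polynomial of degree six would have more critical points than a count of monomials allows. The passage from energy to error probability reduces to a change of variables in the Gaussian tail and the parallelogram law.

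As a separate application, we show that \(\Ks_{n+k,n}=4k(k-1)\) for all \(2\le k\le n\). Zlatanov established the two endpoint cases and conjectured the others.
\end{abstract}

\begin{IEEEkeywords}
AWGN channels, spherical codes, high-SNR asymptotics, leading coefficients, soft-packing energy, orthoplex bound.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

\IEEEPARstart{W}{hen} a spherical codebook is held fixed and the signal-to-noise ratio (SNR) grows, two numbers describe its maximum-likelihood (ML) error probability. The minimum distance gives the exponent, and the number of closest pairs gives the leading coefficient. When the codebook is redesigned at every SNR, there is no single list of closest pairs to count. Does a leading coefficient still exist, or can the normalized error oscillate forever as different designs take turns being optimal?

Zlatanov \cite{Zlatanov2026} showed that the coefficient exists. If \(\Pe^{\ast}(M,n;\gamma)\) is the least error probability of \(M\) unit vectors in \(\R^n\) at SNR \(\gamma\), then
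\begin{equation*}
  \Pe^{\ast}(M,n;\gamma)=\Bs\bigl(\Ks_{M,n}+o(1)\bigr),
\end{equation*}
where \(\Bs\) is the asymptotic contribution of one ordered pair at the optimal packing distance. The proof compares the normalized error with a sum of exponentials, the Gaussian soft-packing energy. It then rules out oscillation of the minimum energy by a deep theorem of model theory about the exponential function.

Our starting point is that the exponential function can be removed from this last step. Instead of bounding the sum of the energy terms, we place a fixed cap on each term. After taking logarithms, these caps are polynomial inequalities in the SNR and the codewords. An oscillating minimum would make one such system alternate infinitely often between being solvable and unsolvable, and a short dimension count shows that this cannot happen.

\subsection{Contributions}

The first two items together prove the main theorem of \cite{Zlatanov2026}. The third is an addition on which that proof does not depend.
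\begin{enumerate}
\item \emph{Elementary existence of the leading coefficient.}
We prove that the minimum energy converges without using o-minimality, quantifier elimination, or any other theorem of model theory or real algebraic geometry. The only algebraic input is Lemma~\ref{lem:count}, which is proved here in two paragraphs.

\item \emph{Direct transfer to the exact error.}
One exact integral for the pairwise error gives both the localization of good codebooks and the approximation of each pairwise term. One explicit inequality controls overlaps of error events. These replace the Mills inequalities, the compactness argument over triples of codewords, and the appeal to the fixed-codebook expansion in \cite[App.~A]{Zlatanov2026}.

\item \emph{Orthoplex-bound range.}
A single converse gives \(\Ks_{n+k,n}=4k(k-1)\) for all \(2\le k\le n\), which proves \cite[Conj.~1]{Zlatanov2026}.
\end{enumerate}

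\subsection{Relation to Existing Theory}

The closest-pair expansion for a fixed constellation is classical; see \cite{Alvarado2018}. The SNR-wise problem, the soft-packing energy, Theorem~\ref{thm:main} below, and the plan of comparing error with energy through the Bonferroni inequalities are due to Zlatanov \cite{Zlatanov2026}. So is the device of enclosing the intersection of two error events in a half-space. Convergence is obtained there from Wilkie's theorem \cite{Wilkie1996} and the o-minimal monotonicity theorem \cite{VanDenDries1998}. We know of no other earlier proof.

Lemma~\ref{lem:count} is not a new fact. It is a weak relative of the bounds of Oleinik--Petrovsky, Milnor, Thom, and Warren on real algebraic sets, which are also proved by counting critical points; see \cite{Milnor1964,Warren1968,BasuPollackRoy2006}. Perturbing by pure powers, so that the critical-point equations reduce all but finitely many monomials, is a known technique in computational algebra \cite{HanzonJibetean2003,BasuPollackRoy2006}. Our contribution is the reduction of the coding theorem to this easy case.

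In the orthoplex-bound range, \cite{Zlatanov2026} determines the best fixed-codebook coefficient and proves \(\Ks_{n+k,n}\le4k(k-1)\). It proves equality for \(k=2\) by Radon's theorem and for \(k=n\) by universal optimality \cite{CohnKumar2007}. The Riesz-energy analogue for five points on \(\Sph^2\) is due to Bondarenko, Hardin, and Saff \cite{BondarenkoHardinSaff2014}. Our converse places the kernel of the Gram matrix in an isotropic position, an idea that Bukh and Cox \cite{BukhCox2020} used for nearly orthogonal vectors. The particular position is that of Lewis \cite{Lewis1978}.

\subsection{Organization}

Section~\ref{sec:model} fixes the notation. Section~\ref{sec:characterization} states two lemmas and the main theorem, Section~\ref{sec:application} gives the applications, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:main} contains the entire proof of the main theorem. Appendix~\ref{app:orthoplex} concerns only the orthoplex-bound range.

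\section{Signal Model and Codebook Design Problem}
\label{sec:model}

This section recalls the channel and the two optimized error probabilities, in the notation of \cite{Zlatanov2026}.

\subsection{Channel and Exact Error Probability}

Let \(M\ge2\) and \(n\ge1\) be fixed, and put \(N=M(M-1)\). A codebook is a tuple \(\cC=(\bc_1,\ldots,\bc_M)\) of unit vectors in \(\R^n\), not necessarily distinct. A uniformly distributed message \(W\) is received as
\begin{equation*}
  \bY=\sqrt{n\gamma}\,\bc_W+\bZ,
\end{equation*}
where \(\gamma>0\) and the independent noise \(\bZ\) has the standard Gaussian density \(f\) on \(\R^n\). The ML decoder selects an index maximizing \(\bY^\T\bc_m\). However ties are broken, its average error probability is
\begin{equation}
  \Pe(\cC;\gamma)
  =1-\frac1M\int_{\R^n}\max_m f(\by-\sqrt{n\gamma}\,\bc_m)\dd\by.
  \label{eq:Pe}
\end{equation}
This is continuous in \(\cC\). If two codewords coincide, the maximum in \eqref{eq:Pe} is at most a sum of \(M-1\) densities, so \(\Pe(\cC;\gamma)\ge1/M\).

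\subsection{Packing Benchmark and SNR-Wise Optimum}

Write \(\rho_{m\ell}=\bc_m^\T\bc_\ell\) and
\begin{equation*}
  \rho_{\max}(\cC)=\max_{m\ne\ell}\rho_{m\ell},
  \qquad
  \rho^{\ast}=\min_{\cC}\rho_{\max}(\cC).
\end{equation*}
As in \cite{Zlatanov2026}, we assume \(\rho^{\ast}<1\) throughout. Let \(\cP^{\ast}\) be the compact set of codebooks with \(\rho_{\max}(\cC)=\rho^{\ast}\), and let \(\cI_{\max}(\cC)\) be the set of ordered pairs \((m,\ell)\), \(m\ne\ell\), attaining \(\rho_{\max}(\cC)\). Define
\begin{gather*}
  \Pe^{\ast}(M,n;\gamma)=\min_{\cC}\Pe(\cC;\gamma),
  \qquad
  \Pe^{\mathrm{fix}}(M,n;\gamma)=\min_{\cC\in\cP^{\ast}}\Pe(\cC;\gamma),\\
  \Kf_{M,n}=\min_{\cC\in\cP^{\ast}}|\cI_{\max}(\cC)|.
\end{gather*}
We use two rescalings of the SNR, \(t\) and \(\tau\), and measure errors in units of \(\Bs\), where
\begin{equation}
  t=\frac{n\gamma}{4},
  \qquad
  \tau=t(1-\rho^{\ast}),
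  \qquad
  \Bs=\frac{e^{-\tau}}{2M\sqrt{\pi\tau}}.
  \label{eq:Bstar}
\end{equation}

\section{Elementary Soft-Packing Characterization of the Optimal Leading Coefficient}
\label{sec:characterization}

This section states the two ingredients of the proof, one analytic and one algebraic, and then the theorem that they yield.

\subsection{Uniform Comparison of Error and Energy}

For \(m\ne\ell\), define the scaled offsets
\begin{equation*}
  x_{m\ell}=t(\rho_{m\ell}-\rho^{\ast}),
  \qquad
  x_{\max}=\max_{m\ne\ell}x_{m\ell}\in[0,\tau].
\end{equation*}
The Gaussian soft-packing energy and its minimum are
\begin{equation*}
  \cG_\gamma(\cC)=\sum_{m\ne\ell}e^{x_{m\ell}},
  \qquad
  V_\gamma=\min_{\cC}\cG_\gamma(\cC).
\end{equation*}
All sums over \(m\ne\ell\) run over the \(N\) ordered pairs.

\begin{lemma}[Localization and uniform transfer]
\label{lem:transfer}
Every codebook satisfies
\begin{equation}
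  \frac{\Pe(\cC;\gamma)}{\Bs}\ge e^{x_{\max}}-1.
  \label{eq:localization}
\end{equation}
For each \(a\ge0\), there is a constant \(C_a\), depending only on \(a\) and \(M\), such that
\begin{equation}
  \left|\frac{\Pe(\cC;\gamma)}{\Bs}-\cG_\gamma(\cC)\right|
  \le\frac{C_a}{\tau}
  \qquad\text{whenever }x_{\max}\le a\le\frac{\tau}{2}.
  \label{eq:transfer}
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:transfer}.
\end{IEEEproof}

Thus a bound on either the normalized error or the energy bounds \(x_{\max}\), and the two quantities then agree up to \(O(1/\tau)\). The choice \(a=\log L\) gives the uniform transfer on \(\{\cG_\gamma\le L\}\) stated in \cite[Thm.~1]{Zlatanov2026}.

\subsection{Counting Separated Zeros of a Polynomial}

\begin{lemma}[Separated zeros]
\label{lem:count}
Let \(F\) be a nonnegative polynomial on \(\R^r\) of degree at most \(D\), where \(D\ge1\). Let \(U_1,\ldots,U_J\) be disjoint bounded open sets, each containing a zero of \(F\) and having no zero of \(F\) on its boundary. Then \(J\le D^r\).
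\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:count}.
\end{IEEEproof}

We shall take the SNR as one of the \(r\) variables. Each oscillation of \(V_\gamma\) will then produce one more set \(U_j\) for the same polynomial.

\subsection{Existence of the Optimal Leading Coefficient}

The following statement combines Theorem~2 and Corollaries~1 and~2 of \cite{Zlatanov2026}.

\begin{theorem}[Zlatanov's optimal high-SNR expansion]
\label{thm:main}
Let \(M\ge2\) and \(n\ge1\) be fixed, with \(\rho^{\ast}<1\). As \(\gamma\to\infty\),
\begin{align}
  \frac{\Pe^{\mathrm{fix}}(M,n;\gamma)}{\Bs}
  &=\Kf_{M,n}+O((n\gamma)^{-1}),
  \label{eq:main-fix}\\
  \frac{\Pe^{\ast}(M,n;\gamma)}{\Bs}
  &=V_\gamma+O((n\gamma)^{-1}).
  \label{eq:main-value}
\end{align}
The limit \(\Ks_{M,n}=\lim_{\gamma\to\infty}V_\gamma\) exists, and hence
\begin{equation}
  \Pe^{\ast}(M,n;\gamma)=\Bs\bigl(\Ks_{M,n}+o(1)\bigr).
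  \label{eq:main-expansion}
\end{equation}
For every \(\cC_0\in\cP^{\ast}\),
\begin{equation}
  2\le\Ks_{M,n}\le\Kf_{M,n}\le|\cI_{\max}(\cC_0)|\le M(M-1).
  \label{eq:main-bounds}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:existence}.
\end{IEEEproof}

In particular, \(\Pe^{\ast}/\Pe^{\mathrm{fix}}\to\Ks_{M,n}/\Kf_{M,n}\). By \eqref{eq:transfer}, any family with \(\cG_\gamma(\cC_\gamma)=V_\gamma+o(1)\) also satisfies \(\Pe(\cC_\gamma;\gamma)/\Pe^{\ast}(M,n;\gamma)\to1\).

\section{Application to the Simplex and Orthoplex-Bound Ranges}
\label{sec:application}

This section evaluates both coefficients for \(M\le2n\).

\subsection{Simplex Range}

Let \(2\le M\le n+1\). Every codebook has \(\sum_{m\ne\ell}\rho_{m\ell}=\|\sum_m\bc_m\|^2-M\ge-M\), and a regular simplex has all correlations equal to \(-1/(M-1)\). Hence \(\rho^{\ast}=-1/(M-1)\), the offsets always have a nonnegative sum, and \(e^x\ge1+x\) gives \(V_\gamma\ge N\). With \eqref{eq:main-bounds}, this recovers the values \(\Ks_{M,n}=\Kf_{M,n}=M(M-1)\) of \cite{Zlatanov2026}.

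\subsection{Orthoplex-Bound Range}

Let \(M=n+k\) with \(2\le k\le n\). Among any \(n+2\) unit vectors in \(\R^n\), two have a nonnegative inner product \cite{Rankin1955}. Subsets of the cross-polytope \(\{\pm\be_1,\ldots,\pm\be_n\}\) therefore show that \(\rho^{\ast}=0\).

\begin{proposition}[Global converse in the orthoplex-bound range]
\label{prop:converse}
For \(2\le k\le n\), every \((n+k,n)\) codebook and every \(\gamma>0\) satisfy
\begin{equation*}
  \cG_\gamma(\cC)\ge\frac{4k(k-1)}{\bigl(1+4k^2\rho_{\max}(\cC)\bigr)^2}.
\end{equation*}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:converse}.
\end{IEEEproof}

Along energy minimizers the denominator tends to one, so the bound matches the coefficient achieved in \cite{Zlatanov2026}.

\begin{theorem}[Exact coefficients in the orthoplex-bound range]
\label{thm:orthoplex}
For \(2\le k\le n\),
\begin{equation*}
  \Ks_{n+k,n}=4k(k-1),
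  \qquad
  \Kf_{n+k,n}=4n(k-1).
\end{equation*}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:coefficients}.
\end{IEEEproof}

The new part of this statement is the lower bound on \(\Ks_{n+k,n}\) for \(3\le k\le n-1\). It follows that \(\Pe^{\ast}/\Pe^{\mathrm{fix}}\to k/n\) throughout the range.

\section{Conclusion}
\label{sec:conclusion}

The optimal leading coefficient exists because correlations are polynomials in the codewords. Capping the energy term by term turns its convergence into a question about one polynomial of degree six, and counting monomials answers that question. An exact formula for the pairwise error carries the limit over to the ML error probability. For \(M=n+k\) with \(2\le k\le n\), the limit is \(4k(k-1)\).

\appendices

\section{Uniform Transfer, Zero Counting, and Existence Proofs}
\label{app:main}

This appendix proves the results of Section~\ref{sec:characterization}. We write \(Q(z)=(2\pi)^{-1/2}\int_z^\infty e^{-y^2/2}\dd y\) and recall that \(Q(z)\le e^{-z^2/2}\) for \(z\ge0\).

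\subsection{Localization and Uniform Transfer}
\label{app:transfer}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:transfer}]
For \(x\le\tau\), the substitution \(y^2/2=\tau-v\) and \eqref{eq:Bstar} give the identity
\begin{equation}
  \phi(x):=\frac{Q\bigl(\sqrt{2(\tau-x)}\bigr)}{M\Bs}
  =\int_{-\infty}^{x}\frac{e^v}{\sqrt{1-v/\tau}}\dd v.
  \label{eq:phi}
\end{equation}
Put \(d_{m\ell}=1-\rho_{m\ell}\), so that \(\|\bc_\ell-\bc_m\|^2=2d_{m\ell}\) and \(td_{m\ell}=\tau-x_{m\ell}\). Given \(W=m\), we have \(\bY=2\sqrt t\,\bc_m+\bZ\); let \(\cA_{m\ell}\) be the event \(\bY^\T(\bc_\ell-\bc_m)\ge0\). If the codewords are distinct, the error event is \(\bigcup_{\ell\ne m}\cA_{m\ell}\) up to a null set, and
\begin{equation*}
  \Pp(\cA_{m\ell})=Q\bigl(\sqrt{2td_{m\ell}}\bigr)=M\Bs\,\phi(x_{m\ell}).
\end{equation*}
Keeping one closest pair gives \(\Pe(\cC;\gamma)\ge\Bs\phi(x_{\max})\). This also holds if two codewords coincide, since the left side is then at least \(1/M\) and the right side is \(1/(2M)\). By \eqref{eq:phi}, \(\phi(x_{\max})\ge\int_0^{x_{\max}}e^v\dd v\), which proves \eqref{eq:localization}.

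Now let \(x_{\max}\le a\le\tau/2\). Then \(td_{m\ell}\ge\tau-a>0\) for all \(m\ne\ell\). For distinct \(m,\ell,j\), put \(\bw=(\bc_\ell-\bc_m)+(\bc_j-\bc_m)\) and \(\sigma=d_{m\ell}+d_{mj}\). We have \(\bc_m^\T\bw=-\sigma<0\), so \(\bw\ne\bm0\), and the parallelogram law gives \(\|\bw\|^2=4\sigma-2d_{\ell j}\). On \(\cA_{m\ell}\cap\cA_{mj}\) we have \(\bY^\T\bw\ge0\). Using \(4\sigma^2\ge(2\sigma-d_{\ell j})(2\sigma+d_{\ell j})\), we obtain
\begin{align*}
  \Pp(\cA_{m\ell}\cap\cA_{mj})
  &\le Q\!\left(\frac{2\sqrt t\,\sigma}{\|\bw\|}\right)
  \le\exp\left\{-\frac{t\sigma^2}{2\sigma-d_{\ell j}}\right\}\\
  &\le e^{-t(2\sigma+d_{\ell j})/4}
  \le e^{-5(\tau-a)/4}.
\end{align*}
The probability of a union is at most the sum of the probabilities, and falls short of that sum by at most the sum over pairwise intersections. Hence
\begin{equation}
  0\le\sum_{m\ne\ell}\phi(x_{m\ell})-\frac{\Pe(\cC;\gamma)}{\Bs}
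  \le\frac{M^2e^{-5(\tau-a)/4}}{\Bs}
  =2M^3e^{5a/4}\sqrt{\pi\tau}\,e^{-\tau/4}.
  \label{eq:overlap}
\end{equation}
Finally, \(|(1-u)^{-1/2}-1|=|u|/(1-u+\sqrt{1-u})\le|u|\) for \(u\le1/2\). Thus \eqref{eq:phi} gives
\begin{equation}
  |\phi(x)-e^x|\le\frac1\tau\int_{-\infty}^a|v|e^v\dd v
  \qquad\text{for all }x\le a.
  \label{eq:phi-exp}
\end{equation}
Since \(\tau^{3/2}e^{-\tau/4}\) is bounded, \eqref{eq:overlap} and \eqref{eq:phi-exp} prove \eqref{eq:transfer}.
\end{IEEEproof}

\subsection{Separated Zeros}
\label{app:count}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:count}]
The polynomial \(F\) vanishes somewhere in \(U_j\) and has a positive minimum on the compact boundary of \(U_j\). Hence, for one sufficiently small \(\eps>0\) and every \(j\), the polynomial
\begin{equation*}
  F(z_1,\ldots,z_r)-\frac{\eps}{D+1}\sum_{i=1}^r z_i^{D+1}
\end{equation*}
attains its minimum over the closure of \(U_j\) at a point of \(U_j\). These minimizers form a set \(S\) of \(J\) distinct critical points. On \(S\), therefore,
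\begin{equation}
  z_i^D=\eps^{-1}\frac{\partial F}{\partial z_i},
  \qquad i=1,\ldots,r.
  \label{eq:critical}
\end{equation}

The right side of \eqref{eq:critical} has degree less than \(D\). So any monomial divisible by some \(z_i^D\) agrees on \(S\) with a polynomial of smaller total degree. By induction on the degree, every polynomial agrees on \(S\) with a linear combination of the \(D^r\) monomials whose exponents are all less than \(D\). Every real function on the finite set \(S\) is the restriction of a polynomial, and these functions form a space of dimension \(J\). Thus \(J\le D^r\).
\end{IEEEproof}

\subsection{Optimized Values and Their Limit}
\label{app:existence}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
\emph{Comparison of the minima.}
On \(\cP^{\ast}\) we have \(x_{\max}=0\) and \(\Kf_{M,n}\le\cG_\gamma\le N\). A fixed member of \(\cP^{\ast}\) with \(\Kf_{M,n}\) ordered closest pairs has energy \(\Kf_{M,n}+O(e^{-ct})\) for some \(c>0\). Hence \eqref{eq:transfer} with \(a=0\) proves \eqref{eq:main-fix}. Since every codebook has \(\cG_\gamma\ge2e^{x_{\max}}\ge2\), we also get
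\begin{equation}
  2\le V_\gamma\le N,
  \qquad
  \limsup_{\gamma\to\infty}V_\gamma\le\Kf_{M,n}.
  \label{eq:V-bounds}
\end{equation}
For large \(\gamma\), \eqref{eq:main-fix} gives \(\Pe^{\ast}/\Bs\le\Pe^{\mathrm{fix}}/\Bs\le N+1\). By \eqref{eq:localization}, every minimizer of the error then has \(x_{\max}\le\log(N+2)\). By \eqref{eq:V-bounds}, so does every minimizer of the energy. Both minima may thus be taken over this one set of codebooks, and \eqref{eq:transfer} proves \eqref{eq:main-value}.

\emph{Convergence.}
Regard \(V_\gamma\) as a function \(V(t)\) of \(t\), and suppose that
\begin{equation*}
  \liminf_{t\to\infty}V(t)<\kappa<\limsup_{t\to\infty}V(t).
\end{equation*}
Take energy minimizers along a sequence \(t_i\to\infty\) realizing the lower limit. Their terms \(e^{x_{m\ell}}\) lie in \([0,N]\). After passing to a subsequence, these terms converge to limits whose sum is less than \(\kappa\). Choose real numbers \(\lambda_{m\ell}\) such that each \(e^{\lambda_{m\ell}}\) exceeds the corresponding limit and \(\sum_{m\ne\ell}e^{\lambda_{m\ell}}\le\kappa\). Call \(t>0\) \emph{feasible} if some codebook satisfies
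\begin{equation*}
  t(\bc_m^\T\bc_\ell-\rho^{\ast})\le\lambda_{m\ell}
  \qquad\text{for all }m\ne\ell.
\end{equation*}
All but finitely many \(t_i\) are feasible, whereas no \(t\) with \(V(t)>\kappa\) is feasible. Hence there are infeasible values \(0<b_0<b_1<\cdots\) such that every interval \((b_{j-1},b_j)\) contains a feasible value.

Introduce a real slack variable \(s_{m\ell}\) for each ordered pair, and consider the following nonnegative polynomial of degree six in \(r=1+Mn+N\) unconstrained real variables:
\begin{equation*}
  F(t,\bc_1,\ldots,\bc_M,\bm s)
  =\sum_m\bigl(\|\bc_m\|^2-1\bigr)^2
  +\sum_{m\ne\ell}\bigl(t(\bc_m^\T\bc_\ell-\rho^{\ast})+s_{m\ell}^2-\lambda_{m\ell}\bigr)^2.
\end{equation*}
A value \(t>0\) is feasible exactly when it is the first coordinate of a zero of \(F\). At any zero with \(0<t\le b_j\), we have \(\|\bc_m\|=1\) and \(s_{m\ell}^2\le|\lambda_{m\ell}|+2b_j\). So there is \(R_j\) such that all coordinates other than \(t\) of all these zeros lie in \((-R_j,R_j)\). The boxes
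\begin{equation*}
  U_j=(b_{j-1},b_j)\times(-R_j,R_j)^{r-1},
  \qquad j=1,2,\ldots,
\end{equation*}
are disjoint, and each contains a zero of \(F\). There is no zero on the faces \(t=b_{j-1}\) and \(t=b_j\) of \(U_j\), by infeasibility, and none on its other faces, by the choice of \(R_j\). Any \(6^r+1\) of these boxes contradict Lemma~\ref{lem:count}.

Therefore \(V_\gamma\) converges. Now \eqref{eq:main-value} gives \eqref{eq:main-expansion}, and \eqref{eq:V-bounds} with the definition of \(\Kf_{M,n}\) gives \eqref{eq:main-bounds}.
\end{IEEEproof}

\section{Proofs for the Orthoplex-Bound Application}
\label{app:orthoplex}

In this appendix \(M=n+k\) with \(2\le k\le n\), so \(\rho^{\ast}=0\). The Gram matrix \(\bG=(\rho_{ij})\) of a codebook has rank at most \(n\), and hence a kernel of dimension at least \(k\).

\subsection{Global Converse}
\label{app:converse}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:converse}]
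Put \(\varrho=\rho_{\max}(\cC)\ge0\).

\emph{Normalizing the kernel.}
Take \(k\) independent kernel vectors as the columns of an \(M\times k\) matrix. Its rows \(\bu_1,\ldots,\bu_M\) span \(\R^k\) and satisfy
\begin{equation}
  \sum_j\rho_{ij}\bu_j=\bm0\qquad\text{for every }i.
  \label{eq:kernel}
\end{equation}
The map \(\bA\mapsto\sum_i\|\bA\bu_i\|\) is a norm on \(k\times k\) matrices. Hence \(\sum_i\|\bA\bu_i\|-2\log|\det\bA|\) tends to \(+\infty\) as \(\|\bA\|\to\infty\) or \(\det\bA\to0\), and it has an invertible minimizer. Apply this minimizer to every \(\bu_i\). This preserves \eqref{eq:kernel} and moves the minimum to \(\bA=\bI_k\). Write \(\bu_i=p_i\bth_i\) with \(p_i\ge0\) and \(\|\bth_i\|=1\), choosing \(\bth_i\) arbitrarily if \(p_i=0\). Differentiation at \(\bI_k\) gives \(\sum_ip_i\bth_i\bth_i^\T=2\bI_k\). With \(h_{ij}=\bth_i^\T\bth_j\), it follows that
\begin{equation}
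  \sum_jp_j=2k,
  \qquad
  \sum_jp_jh_{ij}^2=2\quad\text{for every }i.
  \label{eq:isotropy}
\end{equation}
Define \(w_{ij}=p_ip_j(1-h_{ij})\ge0\), and note that \(w_{ii}=0\). By \eqref{eq:kernel} and \eqref{eq:isotropy},
\begin{equation}
  \sum_{i\ne j}w_{ij}\rho_{ij}=\Bigl\|\sum_ip_i\bc_i\Bigr\|^2\ge0,
  \qquad
  \sum_{i\ne j}w_{ij}=4k^2-\Bigl\|\sum_i\bu_i\Bigr\|^2\le4k^2.
  \label{eq:weights}
\end{equation}

\emph{Bounding the weights.}
For \(i\ne j\), the positive and negative parts of \(\rho_{ij}\) satisfy \(\rho_{ij}^+\le\varrho\) and \(\rho_{ij}^-\le1\). Thus \eqref{eq:weights} gives
\begin{equation*}
  \sum_{i\ne j}w_{ij}\rho_{ij}^-\le\sum_{i\ne j}w_{ij}\rho_{ij}^+\le4k^2\varrho.
\end{equation*}
Since \(h\le h^2+(1-h)\) for every real \(h\), we also have
\begin{equation*}
  -\rho_{ij}h_{ij}\le\rho_{ij}^-h_{ij}+\varrho
  \le h_{ij}^2+\rho_{ij}^-(1-h_{ij})+\varrho.
\end{equation*}
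Fix \(i\) and take the inner product of \eqref{eq:kernel} with \(\bu_i\). The last two displays and \eqref{eq:isotropy} give
\begin{equation*}
  p_i^2=-\sum_{j:\,j\ne i}p_ip_j\rho_{ij}h_{ij}
  \le p_i(2-p_i)+4k^2\varrho+4k^2\varrho.
\end{equation*}
Hence \(p_i(p_i-1)\le4k^2\varrho\), and so \(p_i\le\beta:=1+4k^2\varrho\).

\emph{Bounding the energy.}
For real \(x\) and \(y>0\),
\begin{equation*}
  e^x\ge y(1+x-\log y)\ge y(2-y+x),
\end{equation*}
and the outer inequality also holds for \(y=0\). Apply it with \(x=t\rho_{ij}\) and \(y=w_{ij}/\beta^2\le1-h_{ij}\). Summing, and using \eqref{eq:weights} and then \eqref{eq:isotropy}, we obtain
\begin{equation*}
  \beta^2\cG_\gamma(\cC)
  \ge\sum_{i\ne j}w_{ij}(1+h_{ij}+t\rho_{ij})
  \ge\sum_{i,j}p_ip_j(1-h_{ij}^2)
  =4k^2-4k,
\end{equation*}
as required.
\end{IEEEproof}

\subsection{Evaluation of the Two Coefficients}
\label{app:coefficients}

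\begin{IEEEproof}[Proof of Theorem~\ref{thm:orthoplex}]
By \eqref{eq:V-bounds}, an energy minimizer has \(0\le\rho_{\max}\le(\log N)/t\). Proposition~\ref{prop:converse} therefore gives \(\Ks_{n+k,n}\ge4k(k-1)\).

For the upper bound we use a variant of the construction in \cite{Zlatanov2026}, with the scale \(q=t^{-2/3}\) of \cite{BondarenkoHardinSaff2014}. Put \(d=n-k\) and \(\bv=\sum_{j>k}\be_j\). For large \(t\), normalize the \(n+k\) vectors
\begin{equation*}
  \pm\be_i-q\bv\quad(1\le i\le k),
  \qquad
  \be_j-q\bv\quad(k<j\le n).
\end{equation*}
Before normalization their norms tend to one. The \(4k(k-1)\) ordered pairs from the first group with different indices \(i\) have inner product \(dq^2\). Every other pair has inner product \(dq^2-1\), \(dq^2-q\), or \(dq^2-2q\). Since \(tq^2\to0\) and \(tq\to\infty\), the energy tends to \(4k(k-1)\). Thus \(\Ks_{n+k,n}=4k(k-1)\).

The value of \(\Kf_{n+k,n}\) is \cite[Prop.~4]{Zlatanov2026}; we give a shortened form of that argument. For \(\cC\in\cP^{\ast}\), join \(i\) and \(j\) by an edge when \(\rho_{ij}<0\). Let \(\bG\by=\bm0\), and let \(|\by|\) be the vector of absolute values. The off-diagonal entries of \(\bG\) are nonpositive, so \(0\le|\by|^\T\bG|\by|\le\by^\T\bG\by=0\). Hence \(\bG|\by|=\bm0\), that is,
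\begin{equation*}
  |y_i|=\sum_{j:\,j\ne i}|\rho_{ij}|\,|y_j|\qquad\text{for every }i.
\end{equation*}
So \(\by\) vanishes at isolated vertices, and it vanishes on a whole connected component as soon as it vanishes at one of its vertices. As the kernel has dimension at least \(k\), at least \(k\) components have two or more vertices. Merge the components into \(k\) mutually orthogonal groups of sizes \(\nu_1,\ldots,\nu_k\ge2\). Since \((\nu_a-2)(\nu_b-2)\ge0\) and \(\sum_a\nu_a=n+k\),
\begin{equation*}
  |\cI_{\max}(\cC)|\ge\sum_{a\ne b}\nu_a\nu_b
  \ge\sum_{a\ne b}(2\nu_a+2\nu_b-4)=4n(k-1).
\end{equation*}
Both inequalities are equalities for \(k-1\) antipodal pairs and a regular simplex with \(n-k+2\) vertices, placed in mutually orthogonal subspaces.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Zlatanov2026}
N.~Zlatanov, ``Beyond minimum distance: The optimal leading coefficient in the high-SNR error-probability expansion for AWGN spherical codes,'' arXiv:2608.25805, Aug. 2026.

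\bibitem{Alvarado2018}
A.~Alvarado, E.~Agrell, and F.~Br\"annstr\"om, ``Asymptotic comparison of ML and MAP detectors for multidimensional constellations,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, pp.~1231--1240, 2018.

\bibitem{Wilkie1996}
A.~J. Wilkie, ``Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function,'' \emph{J. Amer. Math. Soc.}, vol.~9, pp.~1051--1094, 1996.

\bibitem{VanDenDries1998}
L.~van den Dries, \emph{Tame Topology and O-minimal Structures}. Cambridge, U.K.: Cambridge Univ. Press, 1998.

\bibitem{Milnor1964}
J.~Milnor, ``On the Betti numbers of real varieties,'' \emph{Proc. Amer. Math. Soc.}, vol.~15, pp.~275--280, 1964.

\bibitem{Warren1968}
H.~E. Warren, ``Lower bounds for approximation by nonlinear manifolds,'' \emph{Trans. Amer. Math. Soc.}, vol.~133, pp.~167--178, 1968.

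\bibitem{BasuPollackRoy2006}
S.~Basu, R.~Pollack, and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd~ed. Berlin, Germany: Springer, 2006.

\bibitem{HanzonJibetean2003}
B.~Hanzon and D.~Jibetean, ``Global minimization of a multivariate polynomial using matrix methods,'' \emph{J. Global Optim.}, vol.~27, pp.~1--23, 2003.

\bibitem{CohnKumar2007}
H.~Cohn and A.~Kumar, ``Universally optimal distribution of points on spheres,'' \emph{J. Amer. Math. Soc.}, vol.~20, pp.~99--148, 2007.

\bibitem{BondarenkoHardinSaff2014}
A.~V. Bondarenko, D.~P. Hardin, and E.~B. Saff, ``Mesh ratios for best-packing and limits of minimal energy configurations,'' \emph{Acta Math. Hungar.}, vol.~142, pp.~118--131, 2014.

\bibitem{BukhCox2020}
B.~Bukh and C.~Cox, ``Nearly orthogonal vectors and small antipodal spherical codes,'' \emph{Israel J. Math.}, vol.~238, pp.~359--388, 2020.

\bibitem{Lewis1978}
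D.~R. Lewis, ``Finite dimensional subspaces of \(L_p\),'' \emph{Studia Math.}, vol.~63, pp.~207--212, 1978.

\bibitem{Rankin1955}
R.~A. Rankin, ``The closest packing of spherical caps in \(n\) dimensions,'' \emph{Proc. Glasgow Math. Assoc.}, vol.~2, pp.~139--144, 1955.

\end{thebibliography}

\end{document}
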